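# 2-adic partial actions and the conjugacy of one-sided subshifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dokuchaev and Exel found out which one-sided subshifts have a simple Carlsen–Matsumoto algebra. We determine exactly how hard it is to classify such subshifts up to conjugacy, when the alphabet has two letters and there is a periodic point. Conjugacy is then universal, under Borel reducibility, among the equivalence relations generated by partially defined elements of virtually pro-2 groups. The same is true for binary one-sided subshifts with specification. It follows that conjugacy on either class is not essentially free, and that it is strictly simpler than conjugacy of arbitrary binary one-sided subshifts.

## 1. Introduction

One of Matsumoto's reasons for attaching C\*-algebras to subshifts [16] was to obtain invariants of conjugacy. Carlsen proved that the algebra $\mathcal O_X$ of a one-sided subshift $X$ is such an invariant [4], and Brix and Carlsen showed that it becomes complete once suitable extra structure is retained [3]. Dokuchaev and Exel described $\mathcal O_X$ by means of a partial action of a free group, and deduced a combinatorial criterion for its simplicity [7]. It is natural to ask next how far the subshifts meeting this criterion can be classified.

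Borel reducibility makes this question precise. Clemens proved that conjugacy of two-sided subshifts is a universal countable Borel equivalence relation, and he asked for the complexity of conjugacy of one-sided subshifts of $\{0,1\}^{\mathbb N}$ [5]. Deka, Kwietniak, Peng and Sabok showed that conjugacy of subshifts with specification is neither amenable nor treeable [6]. Li recently obtained the same two conclusions for transitive one-sided subshifts on two letters [14], and this is the best result on Clemens's question known to us.

We give matching upper and lower bounds on a large class of subshifts, which we call *rooted*. It contains all subshifts with specification, as well as all those having a periodic point and a simple algebra. The answer is once more expressed through partial actions of a free group, this time by partially defined elements of a virtually pro-2 group. The resulting equivalence relations will be called *2-adic*. Precise definitions are in section 2.

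**1.1. Theorem.** *For one-sided subshifts of $\{0,1\}^{\mathbb N}$ one has:*

*(i) conjugacy of rooted subshifts is a 2-adic relation;*

*(ii) every 2-adic relation is Borel reducible to conjugacy, by a map $z\mapsto X_z$ such that each $X_z$ has specification and each $\mathcal O_{X_z}$ is simple.*

Thus conjugacy is a universal 2-adic relation on every Borel class lying between the one in (ii) and the one in (i). For instance, the orbit relation of *any* countable group of automorphisms of the rooted binary tree, acting on its boundary, reduces to conjugacy of subshifts with specification.

In section 8 we deduce that conjugacy on these classes is not essentially free. This strengthens Li's theorem, because treeable relations are essentially free [12]. We also show that conjugacy of all binary one-sided subshifts is not 2-adic.

The prime 2 appears because a point has at most two preimages, so that conjugacies induce isomorphisms of binary trees. This point of view goes back at least to Boyle, Franks and Kitchens [2], and it quickly gives (i).

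The work is in (ii). A sliding block code has bounded range, while an automorphism of the binary tree may be arbitrarily complicated at deep levels, so we cannot expect to imitate one by the other. Instead we build fixed block codes which generate, on suitable long words, finite 2-groups mapping *onto* any prescribed finite 2-quotient of a free product. These codes come from the Magnus expansion [15]. A counting argument then excludes all unintended conjugacies. The device of forbidding words enclosed between two markers, and letting automorphisms permute these words, is taken from [6] and [14].

We do not decide whether conjugacy of *all* binary one-sided subshifts is a universal countable Borel equivalence relation. Nor does our upper bound cover subshifts without periodic points.

## 2. Rooted subshifts and 2-adic relations

Unless we say otherwise, a *subshift* is a nonempty closed set $X\subseteq\{0,1\}^{\mathbb N}$ with $S(X)\subseteq X$, where $S$ is the left shift. Subshifts form a compact space in the Vietoris topology. By the Curtis–Hedlund–Lyndon theorem every conjugacy is given by a sliding block code, whose output at position $i$ depends only on boundedly many inputs at positions $\ge i$.

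A *word of $X$* is a finite word occurring in some point of $X$. One says that $X$ has *specification* if there is $M$ such that, for any words $\beta,\beta'$ of $X$, some $\beta\gamma\beta'$ with $|\gamma|=M$ is a word of $X$.

A *common follower* of a finite set $B$ of words is a point $y$ with $\beta y\in X$ for all $\beta\in B$. Following [7, 13.20], $X$ is *hyper cofinal* if for every $B$ having a common follower, and every $x\in X$, there are $\gamma$ and $n$ such that
$$\beta\gamma S^n(x)\in X,\qquad\forall\,\beta\in B,$$
with $|\gamma|+n$ bounded independently of $x$.

**2.1. Theorem** [7, 14.5]. *$\mathcal O_X$ is simple if and only if $X$ is hyper cofinal and contains a point which is not eventually periodic.*

**2.2. Definition.** A subshift $X$ is *$q$-rooted* if the points $x\in X$ such that $S^{n+q}(x)=S^n(x)$ for some $n$ are dense in $X$. It is *rooted* if it is $q$-rooted for some $q\ge1$.

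These conditions are Borel and invariant under conjugacy.

**2.3. Proposition.** *If $X$ has specification, or if $\mathcal O_X$ is simple and $X$ has a periodic point, then $X$ is rooted.*

*Proof.* In the second case apply hyper cofinality to $B=\{\beta\}$ and a periodic point. In the first case $X$ has a synchronizing word $w$ by [1], meaning that $\alpha w\alpha'$ is a word of $X$ whenever $\alpha w$ and $w\alpha'$ are. Choose $\gamma$ such that $w\gamma w$ is a word of $X$. Given any word $\beta$ of $X$, choose $\gamma'$ such that $\beta\gamma'w$ is one too. Then $\beta\gamma'(w\gamma)^\infty\in X$. ∎

Let $K$ be a second countable profinite group with an open pro-2 subgroup, acting continuously on a compact metrizable zero-dimensional space $Z$. Clopen sets have open stabilizers, so $Z$ is an inverse limit of finite $K$-sets $Z_n$. We write $z|n$ for the image of $z$ in $Z_n$.

Given $\gamma_1,\gamma_2,\ldots\in K$ and closed sets $D_1,D_2,\ldots\subseteq Z$, the restrictions $\gamma_i|_{D_i}$ generate a semi-saturated partial action of the free group of countable rank. As with the standard partial action of [7], the domains need not be open. The orbit relation is the smallest equivalence relation in which $z$ is related to $\gamma_iz$ whenever $z\in D_i$.

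**2.4. Definition.** Such an orbit relation is called *basic*. A Borel equivalence relation is *2-adic* if it is Borel reducible to a countable disjoint union of basic relations.

Here $E$ is *Borel reducible* to $E'$ if there is a Borel map $f$ with $xEy\iff f(x)E'f(y)$.

## 3. The forest of preimages

In this section we prove (1.1.i). The least $q$ for which $X$ is $q$-rooted is a Borel invariant of conjugacy, so it suffices to prove the following.

**3.1. Proposition.** *For each $q$, conjugacy of $q$-rooted subshifts is Borel reducible to a basic relation.*

*Proof.* Let $P_q$ be the finite set of points of $\{0,1\}^{\mathbb N}$ fixed by $S^q$, and put $\Phi=P_q\times\{0,1\}^*$. Declaring $(y,w)$ to be the parent of $(y,0w)$ and $(y,1w)$ makes $\Phi$ a finite union of rooted binary trees. Its group $K$ of root-preserving automorphisms has an open pro-2 subgroup, namely the one fixing each root, and it acts continuously on $Z=2^\Phi$.

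For a closed invariant set $X$ put
$$\xi(X)=\{(y,w)\in\Phi: wy\in X\}.$$
For $\xi\subseteq\Phi$ let $X_\xi$ be the smallest closed invariant set containing the points $wy$ with $(y,w)\in\xi$. The map $X\mapsto\xi(X)$ is Borel, and $X_{\xi(X)}=X$ when $X$ is $q$-rooted.

Given two sliding block codes $f,g$ of $\{0,1\}^{\mathbb N}$, let
$$U=\{x:gf(x)=x\},\qquad U'=\{x:fg(x)=x\}.$$
These sets are closed and invariant, and $f$ is a conjugacy from $U$ onto $U'$. Writing $f(wy)=w'f(y)$ with $|w'|=|w|$, we obtain a bijection $(y,w)\mapsto(f(y),w')$ from $\xi(U)$ onto $\xi(U')$. Both sets are closed under taking parents, and the bijection respects roots and parents. It therefore extends, one level at a time, to some $\gamma_{f,g}\in K$. Let $D_{f,g}$ be the closed subset of $Z$ formed by the subsets of $\xi(U)$.

There are countably many pairs $(f,g)$, so these data define a basic relation. For $\xi\in D_{f,g}$ we have $X_{\gamma_{f,g}\xi}=f(X_\xi)$. Hence related elements of $Z$ give conjugate systems. Conversely, a conjugacy $X\to X'$ and its inverse extend to block codes $f,g$, and then $\xi(X)\in D_{f,g}$ and $\gamma_{f,g}\,\xi(X)=\xi(X')$. ∎

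## 4. The Magnus expansion

Let $M$ be a finite set of *labels*, with $|M|\ge2$, and let $F(M)$ be the free product of the groups $\{1,a_m\}$ of order two, for $m\in M$. In the group algebra $\mathbb F_2[F(M)]$ put $t_m=1+a_m$, so that $t_m^2=0$.

A word $u$ in $M$ is *reduced* if neighboring letters differ. Write $a_u$ and $t_u$ for the corresponding products. Since $a_u$ is $t_u$ plus shorter monomials, the $t_u$ with $u$ reduced form a basis, and length defines a grading.

Let $I$ be the augmentation ideal, so that $I^{d+1}$ is spanned by the $t_u$ with $|u|>d$. The image $G(M,d)$ of $F(M)$ modulo $I^{d+1}$ is a finite 2-group. Each of its elements has a unique expansion
$$g=\sum_{|u|\le d}c_u(g)\,t_u,\qquad c_\varnothing(g)=1 .$$

**4.1. Lemma.**

*(i) A homomorphism from $F(M)$ to a finite 2-group factors through $G(M,d)$ for all large $d$.*

*(ii) Distinct elements of $F(M)$ of length at most $d$ have distinct images in $G(M,d)$.*

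*(iii) Suppose that $g\in G(M,d)$, that $2r\le d$, and that $c_u(g)=0$ whenever $|u|>r$. Then $g$ is the image of $a_u$ for some reduced $u$ with $c_u(g)=1$.*

*Proof.* Point (i) holds because the augmentation ideal of a finite 2-group over $\mathbb F_2$ is nilpotent. Point (ii) holds because such elements lie in the span of the $t_u$ with $|u|\le d$.

For (iii), regard $p=\sum c_u(g)t_u$ as an element of the group algebra, and let $\Delta$ be the comultiplication. From
$$\Delta(t_m)=t_m\otimes1+1\otimes t_m+t_m\otimes t_m$$
we see that $\Delta(t_u)$ lies in total degrees between $|u|$ and $2|u|$. Since $p$ is congruent to a group element modulo $I^{d+1}$, the difference $\Delta(p)-p\otimes p$ lies in degrees $>d$. It also lies in degrees $\le2r$, so it vanishes. A nonzero $p$ with $\Delta(p)=p\otimes p$ is a group element $a_u$, and its leading monomial is $t_u$. ∎

**4.2. Definition.** The *wire* of a reduced word $w=m_1\cdots m_d$ is the space of vectors $(v_0,\ldots,v_d)\in\mathbb F_2^{d+1}$, on which $a_m$ acts by adding $v_j$ to $v_{j-1}$ for each $j$ with $m_j=m$. We denote by $V(M,d)$ the direct sum of the wires of all reduced words of length $d$.

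The action factors through $G(M,d)$, and in the wire of $w$ one has
$$(gv)_0=\sum_{j=0}^d c_{m_1\cdots m_j}(g)\,v_j. \tag{4.3}$$
Every reduced word of length at most $d$ is a prefix of some such $w$. So $V(M,d)$ detects all of $G(M,d)$, even though each generator only involves neighboring coordinates.

## 5. Preparing the partial action

From now until the end of section 7 we fix a basic relation $E$, given by $K$, $Z$, $\gamma_i$ and $D_i$. We also fix an open normal pro-2 subgroup $K_0$, and let $\pi:K\to H=K/K_0$ be the quotient map. Our first step is to replace the $\gamma_i$ by involutions in a pro-2 group.

**5.1. Lemma.** *There are a second countable pro-2 group $P$ acting continuously on a compact metrizable zero-dimensional space $\Xi$, involutions $\sigma_1,\sigma_2,\ldots\in P$, closed $\sigma_j$-invariant sets $C_j\subseteq\Xi$, and continuous maps $\iota_h:Z\to\Xi$ for $h\in H$, such that the relation $\approx$ generated by the $\sigma_j|_{C_j}$ satisfies:*

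*(i) if $z\in D_i$ then $\iota_h(z)\approx\iota_{\pi(\gamma_i)h}(\gamma_iz)$ for every $h$;*

*(ii) if $\iota_h(z)\approx\iota_{h'}(z')$ then $zEz'$.*

*Proof.* Choose a section $s:H\to K$, and view the set $H$ as a subset of a finite abelian 2-group $\tilde H$. Let $P=(\tilde H\times K_0)\wr\mathbb Z/2$ act on $\Xi=\tilde H\times Z\times\{0,1\}$, and put
$$\iota_h(z)=(h,\,s(h)^{-1}z,\,0).$$

Given $i$ and $h$, let $k\in\tilde H\times K_0$ have as first component the translation taking $h$ to $\pi(\gamma_i)h$, and as second component $s(\pi(\gamma_i)h)^{-1}\gamma_is(h)$. Put $D=\{h\}\times s(h)^{-1}D_i$. Include among the $\sigma_j$ the involution
$$(\zeta,0)\mapsto(k\zeta,1),\qquad(\zeta,1)\mapsto(k^{-1}\zeta,0),$$
with domain $(D\times\{0\})\cup(kD\times\{1\})$. Include also the flip of the last coordinate, with domain $\Xi$.

Then (i) is clear. The set $H\times Z\times\{0,1\}$ is $\approx$-invariant, and the map $(h,u,\epsilon)\mapsto s(h)u$ sends each generating move to a pair of $E$-equivalent points. This proves (ii). ∎

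Write $\Xi$ as an inverse limit of finite $P$-sets $\Xi_n$, for $n\ge1$. Add fixed points to $\Xi_n$ to obtain a set $\Omega_n$ whose size is a power of 2 greater than 1, and choose a base point $o_n\in\Omega_n$. The image of $P$ lies in a Sylow 2-subgroup of $\operatorname{Sym}(\Omega_n)$. This subgroup is an iterated wreath product of groups of order two, so it is transitive and generated by involutions.

Our labels will be integers. Put $b=|H|+4$.

- The *public* label $p_j=2(b+j)$ stands for $\sigma_j$.
- The *private* labels of level $n$ stand for involutions generating the above Sylow subgroup. We choose them odd, greater than $\max(b,2n)$, and different for different levels.

Let $M_n$ consist of $p_1,\ldots,p_n$ and the private labels of level $n$. Then $F(M_n)$ acts on $\Omega_n$ through a 2-group.

The step from $\omega\in\Omega_n$ to $a_m\omega$ is *legal* if $m$ is private, or if $m=p_j$ and $\omega$ lies in the image of $C_j$. The reverse of a legal step is legal. An element of $F(M_n)$ is *legal at $\omega$* if all the steps of its reduced word, starting from $\omega$, are legal.

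**5.2. Lemma.** *For all large $d$, the action on $\Omega_n$ factors through $G(M_n,d)$ and the following holds. If $g_1,g_2$ are legal at $o_n$, if $g$ has length at most $n$, and if $gg_1=g_2$ in $G(M_n,d)$, then $g$ is legal at $g_1o_n$.*

*Proof.* Let $\mathcal E$ be the set of edges $(m,\{\omega,a_m\omega\})$. Recording the edges traversed defines a cocycle
$$c:F(M_n)\times\Omega_n\to F(\mathcal E),$$
which takes reduced words to reduced words of the same length. Let $\rho$ be the endomorphism of $F(\mathcal E)$ which kills the illegal edges and fixes the others. Then $g$ is legal at $\omega$ exactly when $\rho(c(g,\omega))=c(g,\omega)$.

Put $Q=G(\mathcal E,n)$, and let $F(M_n)$ act on $\Omega_n\times Q\times Q$ by
$$g(\omega,x,y)=\big(g\omega,\ c(g,\omega)x,\ \rho(c(g,\omega))y\big).$$
This is an action through a finite 2-group, so it factors through $G(M_n,d)$ for large $d$ by (4.1.i). Both $g_1$ and $g_2$ take $(o_n,1,1)$ to points whose last two coordinates agree. Hence $c(g,g_1o_n)$ and its image under $\rho$ agree in $Q$. They have length at most $n$, so they are equal by (4.1.ii). ∎

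Fix such a $d_n\ge2n$, and put $G_n=G(M_n,d_n)$ and $V_n=V(M_n,d_n)$. In (7.1) we will choose integers $N_n$ and vectors $v_n\in V_n^{N_n}$, on which $G_n$ acts diagonally. For $\zeta\in\Xi$ we then set
$$R_n(\zeta)=\{gv_n:\ g\text{ is legal at }o_n\text{ and }go_n=\zeta|n\}.$$
This set is nonempty, thanks to the private labels. From the definition,
$$gR_n(\zeta)=R_n(\zeta')\quad\text{if } g\text{ is legal at }\zeta|n\text{ and takes it to }\zeta'|n. \tag{5.3}$$

## 6. The subshifts

We begin with an ambient two-sided shift of finite type, built in three steps.

*Cells.* A *cell* is a word $\epsilon\,0\,1^m\,0$ with $\epsilon\in\{0,1\}$ and $m\ge2$. We call $\epsilon$ its *digit* and $m$ its *label*. Let $Y\subseteq\{0,1\}^{\mathbb Z}$ be the closure of the set of all bi-infinite concatenations of cells.

This shift is of finite type: its rules are that every word of length six contains $11$, and that $110$ is always followed by $0011$ or $1011$. The positions of digits are exactly those followed by $011$.

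Cells with label 2 are *markers* and cells with label 3 are *walls*. The labels $4,\ldots,b-1$ are *safe*, and we use them as names for the elements of $H$.

*Sheets.* For $y\in Y$, let $c_k(y)\in H$ be the element named by the label if $k$ is the position of the digit of a safe cell, and let $c_k(y)=1$ otherwise. Let $W$ be the shift of finite type formed by the sequences $(y_k,h_k)_{k\in\mathbb Z}$ with
$$y\in Y,\qquad h_k\in H,\qquad h_k=h_{k+1}c_k(y).$$
We call $h_k$ the *sheet* at $k$. It can change only at a safe cell.

*Back to two letters.* Fix any integer $T\ge b$ and a bijection $j:H\to\{2,\ldots,|H|+1\}$. Encode the letter $(y_k,h_k)$ as the word
$$0\,1^{j(h_k)}\,0^{T-j(h_k)-2}\,y_k$$
of length $T$, except that one more $0$ is inserted before $y_k$ when $y_k$ is the digit of a safe cell. Let $\Sigma\subseteq\{0,1\}^{\mathbb Z}$ consist of all shifts of the encoded points of $W$.

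The word $011$ occurs exactly where a code word begins. So decoding is done by a sliding window, and $\Sigma$ is of finite type, being a tower over $W$.

**6.1. Lemma.** *Boundedly many symbols of $x\in\Sigma$ at positions $\ge i$ determine the letter of $W$ whose code word covers $i$, the place of $i$ in that code word, and any fixed number of the subsequent letters.*

*Proof.* The first $011$ beginning after $i$ marks the next code word, and decoding can start there. The symbol just before it is $y_k$, and $h_k=h_{k+1}c_k(y)$ is determined by the subsequent letters, as is the length of the code word. ∎

For $g\in H$, let $\lambda_g$ multiply all sheets on the left by $g$. For $m\ge b$ and $h\in H$, let $\tau_{m,h}$ act as follows. Whenever a cell in sheet $h$ has label $m$, and the next cell has a different label, add the digit of the next cell to the digit of this one. This is an involution, because the digits being added are not themselves changed.

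These maps preserve labels, so they define automorphisms of $\Sigma$. By (6.1) they are *causal*: for both the map and its inverse, the output at $i$ depends only on inputs at positions $\ge i$.

Given $v\in V_n^{N_n}$, we spell it out as a word $B_n(v)$ of $Y$. The component $(v_0,\ldots,v_d)$ in the wire of $m_1\cdots m_d$ is written as $d+1$ cells, with these digits and with labels $m_1,\ldots,m_d,3$. We list the wires of one copy of $V_n$ in a fixed order, list the $N_n$ copies one after another, and finish with a marker whose digit is $0$.

A point *contains the block* $(n,v,h)$ if $B_n(v)$ occurs in its decoding, in sheet $h$, immediately after a marker. Observe that $\tau_{m,h}$ turns $(n,v,h)$ into $(n,a_mv,h)$ when $m\in M_n$, and that it leaves all other blocks unchanged.

**6.2. Definition.** For $z\in Z$, call the block $(n,v,h)$ *forbidden* if $v\in R_n(\iota_h(z))$. Let $\hat X_z$ be the set of points of $\Sigma$ containing no forbidden block, and let $X_z\subseteq\{0,1\}^{\mathbb N}$ be the set of their right halves.

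Each $R_n(\iota_h(z))$ is locally constant in $z$. Hence $\{(z,x):x\in\hat X_z\}$ is closed, and $z\mapsto X_z$ is Borel.

**6.3. Proposition.** *If $zEz'$, then $X_z$ and $X_{z'}$ are conjugate.*

*Proof.* Fix $h$, and suppose that $\zeta\in C_j$ and $\zeta'=\sigma_j\zeta$. By (5.3), the generator with label $p_j$ takes $R_n(\zeta)$ onto $R_n(\zeta')$ for all $n\ge j$. For each of the finitely many $n<j$, some word in the private labels of level $n$ does the same.

The label $p_j$ does not occur at levels $n<j$, and a private label occurs at only one level. So a finite composition of maps $\tau_{m,h}$ takes the blocks in sheet $h$ belonging to $R_n(\zeta)$ onto those belonging to $R_n(\zeta')$, for every $n$, without affecting other sheets. By composing, the same can be achieved whenever $\zeta\approx\zeta'$.

Now let $z\in D_i$. For each $h$, apply the above to the pair of points in (5.1.i), and afterwards apply $\lambda_{\pi(\gamma_i)}$. The result is a causal automorphism of $\Sigma$ taking $\hat X_z$ onto $\hat X_{\gamma_iz}$. Being causal, it induces a conjugacy from $X_z$ onto $X_{\gamma_iz}$. ∎

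**6.4. Proposition.** *Each $X_z$ has specification, $\mathcal O_{X_z}$ is simple, and the smallest period of a periodic point of $X_z$ is $T$.*

*Proof.* We claim that there is $M$ with the following property. For every finite set $B$ of words with a common follower $y$, every $x\in X_z$ and every $\ell\ge M$, some word $\gamma$ of length $\ell$ satisfies $\beta\gamma x\in X_z$ for all $\beta\in B$.

Extend each $\beta y$ to a point of $\hat X_z$. By (6.1), the decodings agree from the beginning of $y$ onwards. Find the first $11$ in this common decoded part. If its run of ones ends within $b$ further letters, cut just after the $0$ which ends it. Otherwise keep $b$ further ones, append a $0$, and cut there. In the latter case the label is at least $b$ both before and after the change, so no marker is created and no earlier sheet or code word is affected. We have thus prolonged every $\beta$, by a single word of bounded length, to the end of a cell, without producing a forbidden block.

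Similarly, extend $x$ to a point of $\hat X_z$ and move left to the beginning of a cell. If this takes more than $b+2$ letters, keep only $b$ of the preceding ones and put $00$ in front of them. This prolongs $x$ to the left, by a word of bounded length, to the beginning of a cell, again without producing a forbidden block.

Join the two parts using $t$ safe cells, where $1\le t\le T$, and one cell with label $m\ge b$. The safe cells can be chosen to make the sheets match. The encoded length of the inserted part is congruent to $t$ modulo $T$, so by choosing $t$ and $m$ we can obtain every sufficiently large length. The inserted part contains no marker, and a block contains no safe cell. Hence no forbidden block appears, and the claim is proved.

The claim gives both specification and hyper cofinality. Points without markers are unrestricted, so some point is not eventually periodic, and (2.1) applies. Finally, occurrences of $011$ in $\Sigma$ are at least $T$ apart, and the point with $y_k=1$ for all $k$ encodes to a point of period $T$. ∎

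## 7. Rigidity

It remains to choose $N_n$ and $v_n$ so that there are no conjugacies between the $X_z$ beyond those predicted by (6.3).

Let $\ell_n$ be the encoded length of one copy of $V_n$, so that the encoded length of $B_n(v)$ is
$$L_n=N_n\ell_n+5T.$$
Let $x_n(v,h)\in\Sigma$ be the point of period $L_n$ obtained by repeating $B_n(v)$ in sheet $h$, with one repetition starting at position $0$. Each coordinate of $v$ appears at exactly one position modulo $L_n$, and the other symbols do not depend on $v$.

Write $\|u\|$ for the sum of the labels in a word $u$. We say that $g\in G_n$ is *$r$-short* if $c_u(g)=0$ whenever $\|u\|>2r$.

Suppose that $g$ is $r$-short, with $r\le n$. All labels exceed 2 and $d_n\ge2n$, so (4.1.iii) shows that $g$ is represented by a reduced word $u$ with $\|u\|\le2r$. This word has length at most $n$ and contains no private label. For fixed $r$, it ranges over a finite set independent of $n$.

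**7.1. Lemma.** *One can choose $N_n\ge20$ and $v_n\in V_n^{N_n}$, with $L_n\ge10L_{n-1}$ for $n>1$, so that the following holds. Let $f$ be a sliding block code on $\{0,1\}^{\mathbb Z}$ of radius $r\le n$, and let $g,g_1\in G_n$, $h\in H$ and $k\in\mathbb Z$. If*
$$f\big(x_n(g_1v_n,1)\big)=S^k\big(x_n(gg_1v_n,h)\big),$$
*then $g$ is $r$-short.*

*Proof.* Write $N=N_n$. Fix $f,r,h,k$ and an element $g$ which is not $r$-short. We first show that the proportion of $v\in V_n^N$ satisfying
$$f\big(x_n(v,1)\big)=S^k\big(x_n(gv,h)\big) \tag{7.1.1}$$
is at most $2^{-N/4}$.

Choose $u$ with $c_u(g)=1$ and $\|u\|>2r$, and a wire whose word begins with $u$. In the $i$-th copy of $V_n$, let $s_i$ and $s_i'$ be the positions of the digits numbered $0$ and $|u|$ in this wire. Then
$$2r<s_i'-s_i<\ell_n.$$

Consider the symbol at position $s_i-k$ in (7.1.1). On the right-hand side it is, by (4.3), a linear form in the digits of this wire, in which the digits at $s_i$ and $s_i'$ both have coefficient 1. On the left-hand side it depends only on the digits lying in the arc
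$$J_i=[s_i-k-r,\ s_i-k+r]\subseteq\mathbb Z/L_n.$$
This arc cannot contain both $s_i$ and $s_i'$. Let $q_i$ be one of the two which it misses.

The arcs $J_i$ are pairwise disjoint, and each meets at most two copies of $V_n$. So the graph on $\{1,\ldots,N\}$ joining $i$ to $i'$ when $q_i\in J_{i'}$ or $q_{i'}\in J_i$ has degree at most 3. It therefore has an independent set $\mathcal I$ with at least $N/4$ elements. Once all digits other than those at $q_i$, for $i\in\mathcal I$, are given, the equations just considered determine the remaining ones. This proves the estimate.

Now choose $v_n$ uniformly at random, so that each $g_1v_n$ is uniform too. The number of choices of $f,r,g,g_1,h$, and of $k$ modulo $L_n$, is at most a constant times $N$, where the constant depends on $n$ but not on $N$. The probability that the conclusion fails is thus $O(N2^{-N/4})$. It suffices to take $N$ large, proceeding by induction on $n$. ∎

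**7.2. Proposition.** *If the two-sided shifts $\hat X_z$ and $\hat X_{z'}$ are conjugate, then $zEz'$. In particular this is so if $X_z$ and $X_{z'}$ are conjugate.*

*Proof.* Extend a conjugacy and its inverse to block codes $f$ and $f'$ of radius $r$ on the full shift. Let $n\ge r$ be large. Choose $g_1$ legal at $o_n$ with $g_1o_n=\iota_1(z)|n$, and put
$$x=x_n(g_1v_n,1).$$
Then $x\notin\hat X_z$.

However, every word of length at most $L_n/2$ occurring in $x$ also occurs in $\hat X_z$. To see this, enlarge it to include a whole wall on each side, which takes at most $3\ell_n$ symbols on each side. The enlarged word is shorter than $L_n$, so it contains at most one marker. Prolonging the runs of ones in the two walls indefinitely outwards gives a point of $\Sigma$ which contains no block.

It follows that $y=f(x)$ satisfies $f'(y)=x$, and that each of its words of length at most $L_n/2-2r$ occurs in $\hat X_{z'}$. Since $\Sigma$ is of finite type and $n$ is large, $y\in\Sigma$. On the other hand $y\notin\hat X_{z'}$, for otherwise $x=f'(y)$ would lie in $\hat X_z$. So $y$ contains a block $(n',v',h)$ with $v'\in R_{n'}(\iota_h(z'))$.

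The presence of this block is detected by a word of length $L_{n'}$ plus a constant. As $L_{n-1}\le L_n/10$, we must have $n'\ge n$. The block also exhibits two consecutive markers at distance $L_{n'}$, while $y$ has period $L_n$. Thus $n'=n$, and $y$ is a shift of $x_n(v',h)$.

Write $v'=g_2v_n$, where $g_2$ is legal at $o_n$ and $g_2o_n=\iota_h(z')|n$. By (7.1), the image of $g_2g_1^{-1}$ in $G_n$ is $r$-short. It is therefore represented by a reduced word $u$ in public labels with $\|u\|\le2r$. By (5.2), $a_u$ is legal at $\iota_1(z)|n$, and it takes this point to $\iota_h(z')|n$.

There are only finitely many possibilities for $(u,h)$, so one of them occurs for infinitely many $n$. Apply the corresponding product of the $\sigma_j$ to $\iota_1(z)$. Because the $C_j$ are closed, each step takes place in the appropriate $C_j$, and the final point is $\iota_h(z')$. Hence $\iota_1(z)\approx\iota_h(z')$, and (5.1.ii) gives $zEz'$.

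For the last assertion, note that $\hat X_z$ consists of the sequences all of whose right tails lie in $X_z$. A one-sided conjugacy therefore induces a two-sided one. ∎

*Proof of Theorem 1.1.* Point (i) was proved in section 3. For a basic relation, (ii) follows from (6.3), (6.4) and (7.2). For a countable disjoint union of basic relations, carry out the construction with a different value of $T$ for each of them. By (6.4), subshifts coming from different pieces are not conjugate. ∎

## 8. Applications

A countable Borel equivalence relation is *essentially free* if it is Borel reducible to the orbit relation of a free Borel action of a countable group. Our first application follows the strategy of Thomas [17], and relies on two theorems.

- (Ershov and Jaikin-Zapirain [9]) If $A$ is a finitely generated unital ring, then $EL_3(A)$ has property (T).
- (Ioana [11]) Let a countable group $\Gamma$ with property (T) act freely, ergodically and preserving probability on an inverse limit of finite $\Gamma$-sets $U_n$. Then every measurable cocycle with values in a countable group is cohomologous to one factoring through some $\Gamma\times U_n$.

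**8.1. Theorem.** *Conjugacy of binary one-sided subshifts is not essentially free, even when restricted to those having specification and a simple algebra.*

*Proof.* Suppose that it reduces to a free action of a countable group $\Lambda$. Let $\Gamma$ be an infinite group with property (T) which is residually a finite 2-group, and let $K$ be its pro-2 completion. Translation by $\Gamma$ on $K$ defines a basic relation. By (1.1.ii), it is reduced to the given action of $\Lambda$ by a Borel map $f$, and freeness provides a cocycle $w$ with
$$f(\gamma x)=w(\gamma,x)f(x).$$

By Ioana's theorem, after changing $f$ within $\Lambda$-orbits, there are an open normal subgroup $K_1\subseteq K$ and a homomorphism $\theta:\Gamma\cap K_1\to\Lambda$ such that $f(\gamma x)=\theta(\gamma)f(x)$ for $\gamma\in\Gamma\cap K_1$ and almost all $x\in K_1$.

Being countable-to-one, $f$ is injective on some Borel subset of $K_1$ of positive measure. The translates of this subset by $\ker\theta$ are almost disjoint, so $\ker\theta$ is finite. As $\Gamma$ is residually finite, one of its subgroups of finite index embeds in $\Lambda$.

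For $J\subseteq\mathbb N$, consider the graded ring
$$A_J=\mathbb F_2\langle x,y\rangle/(xy^nx:n\in J).$$
The kernel of $EL_3(A_J)\to SL_3(\mathbb F_2)$ is a group $\Gamma$ of the above kind. So each $EL_3(A_J)$ has a subgroup of finite index which embeds in $\Lambda$.

Now $\Lambda$ has only countably many finitely generated subgroups, and each of these has only countably many overgroups of finite index, up to isomorphism. But the $EL_3(A_J)$ are quotients of the finitely generated group $EL_3(\mathbb F_2\langle x,y\rangle)$ by pairwise distinct normal subgroups. They consequently fall into uncountably many isomorphism classes, a contradiction. ∎

The next lemma is a version of the antimodularity results of Hjorth [10], Kechris [13], and Epstein and Tsankov [8]. We include the proof of the form we need.

**8.2. Lemma.** *Let a countable group $\Gamma$ act on a non-atomic standard probability space $(U,\mu)$, preserving $\mu$. Suppose that a countable-to-one Borel map $f$ sends each orbit into a single class of a 2-adic relation. Then $L^2(U\times U)\ominus\mathbb C$ has almost invariant vectors for the diagonal action.*

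*Proof.* We may assume that the target is a countable disjoint union of basic relations. By the Lusin–Novikov theorem there is a Borel map $\ell:U\to\mathbb N$ such that $(f,\ell)$ is injective. Let $\mathcal P_n$ be the partition of $U$ according to $\ell(u)$, the piece containing $f(u)$, and $f(u)|n$. These partitions increase and separate points.

For a countable partition $\mathcal P$, let $k_{\mathcal P}(u,u')=\mu(C)^{-1/2}$ when $u$ and $u'$ lie in the same cell $C$ of positive measure, and let it be $0$ otherwise. This is a unit vector in $L^2(U\times U)$. For any countable partition $\mathcal Q$, writing $\mathcal Q(u)$ for the cell of $u$, martingale convergence gives
$$\langle k_{\mathcal P_n},k_{\mathcal P_n\vee\mathcal Q}\rangle=\int\mu\big(\mathcal Q(u)\mid\mathcal P_n(u)\big)^{1/2}\,d\mu(u)\longrightarrow1.$$
The same holds with $\gamma^{-1}\mathcal P_n$ in place of $\mathcal P_n$, for any $\gamma\in\Gamma$.

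Write $f(\gamma u)=\delta(u)f(u)$, where $\delta$ is Borel and takes countably many values in the relevant profinite groups. Let $\mathcal Q$ be the partition according to $\delta(u)$, $\ell(u)$ and $\ell(\gamma u)$. Then $\mathcal P_n\vee\mathcal Q=\gamma^{-1}\mathcal P_n\vee\mathcal Q$, and it follows that the $k_{\mathcal P_n}$ are almost invariant. Their integrals $\sum_C\mu(C)^{3/2}$ tend to zero, because $\mu$ has no atoms. ∎

**8.3. Theorem.** *Conjugacy of all binary one-sided subshifts is not 2-adic. It is therefore strictly more complex than conjugacy of rooted subshifts, and the latter is not a universal countable Borel equivalence relation.*

*Proof.* For $u=(\alpha,\beta)$ in $U=\mathbb F_2^{\mathbb N}\times\mathbb F_2^{\mathbb N}$, put
$$x_u=\alpha_0\,0110\,\beta_0\,01110\,\alpha_1\,0110\,\beta_1\,01110\cdots$$
Let $Y_0$ be the subshift formed by all shifts of these points, and let $X^u=Y_0\cup\{00x_u\}$. The added point lies outside $Y_0$ and is shifted into $Y_0$. So $u\mapsto X^u$ is an injective continuous map into the space of subshifts.

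Let $\Gamma$ be the group of automorphisms of $U$ generated by the three involutions
$$\alpha_i\mapsto\alpha_i+\beta_i,\qquad\alpha_i\mapsto\alpha_i+\beta_{i+1},\qquad\beta_i\mapsto\beta_i+\alpha_{i+1},$$
each applied for all $i$ at once. Each of them defines an automorphism of $Y_0$. Consequently $X^u$ is conjugate to $X^{\gamma u}$ for every $\gamma\in\Gamma$.

On the dual group $\mathbb F_2[t]^2$ of $U$, the generators act by
$$(p,q)\mapsto(p,q+p),\qquad(p,q)\mapsto(p,q+tp),\qquad(p,q)\mapsto(p+tq,q).$$
Ping-pong on the sets of nonzero vectors with $\deg p>\deg q$ and with $\deg p\le\deg q$ shows that $\Gamma\cong(\mathbb Z/2)^2*\mathbb Z/2$, which is not amenable.

The stabilizer of a nonzero vector in $SL_2(\mathbb F_2[t])$ is abelian. With Haar measure, $L^2(U\times U)\ominus\mathbb C$ is the $\ell^2$-space of the nontrivial characters of $U\times U$. It is thus a sum of quasi-regular representations with amenable stabilizers, so it is weakly contained in the regular representation and has no almost invariant vectors.

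By (8.2), applied to $u\mapsto X^u$, conjugacy cannot be 2-adic. The remaining assertions follow from (1.1.i). ∎

## References

[1] A. Bertrand, "Specification, synchronisation, average length", in *Coding theory and applications*, Lecture Notes in Comput. Sci., **311** (1988), 86–95.

[2] M. Boyle, J. Franks and B. Kitchens, "Automorphisms of one-sided subshifts of finite type", *Ergodic Theory Dynam. Systems*, **10** (1990), 421–449.

[3] K. A. Brix and T. M. Carlsen, "C\*-algebras, groupoids and covers of shift spaces", arXiv:1910.01938.

[4] T. M. Carlsen, "Cuntz–Pimsner C\*-algebras associated with subshifts", *Internat. J. Math.*, **19** (2008), 47–70.

[5] J. D. Clemens, "Isomorphism of subshifts is a universal countable Borel equivalence relation", *Israel J. Math.*, **170** (2009), 113–123.

[6] K. Deka, D. Kwietniak, B. Peng and M. Sabok, "Bowen's Problem 32 and the conjugacy problem for systems with specification", preprint.

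[7] M. Dokuchaev and R. Exel, "Partial actions and subshifts". Statements are numbered as in the arXiv version of November 2015.

[8] I. Epstein and T. Tsankov, "Modular actions and amenable representations", *Trans. Amer. Math. Soc.*, **362** (2010), 603–621.

[9] M. Ershov and A. Jaikin-Zapirain, "Property (T) for noncommutative universal lattices", *Invent. Math.*, **179** (2010), 303–347.

[10] G. Hjorth, "A converse to Dye's theorem", *Trans. Amer. Math. Soc.*, **357** (2005), 3083–3103.

[11] A. Ioana, "Cocycle superrigidity for profinite actions of property (T) groups", *Duke Math. J.*, **157** (2011), 337–367.

[12] S. Jackson, A. S. Kechris and A. Louveau, "Countable Borel equivalence relations", *J. Math. Log.*, **2** (2002), 1–80.

[13] A. S. Kechris, "Unitary representations and modular actions", *J. Math. Sci.*, **140** (2007), 398–425.

[14] R. Li, "The conjugacy relation on one-sided subshifts is non-treeable", arXiv:2603.04776.

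[15] W. Magnus, "Beziehungen zwischen Gruppen und Idealen in einem speziellen Ring", *Math. Ann.*, **111** (1935), 259–280.

[16] K. Matsumoto, "On C\*-algebras associated with subshifts", *Internat. J. Math.*, **8** (1997), 357–374.

[17] S. Thomas, "Popa superrigidity and countable Borel equivalence relations", *Ann. Pure Appl. Logic*, **158** (2009), 175–189.
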